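\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\U}{{\mathfrak U}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ak}{{\mathfrak a}}
\newcommand{\Lb}{{\rm L}^{-\infty}_b(\overline{\X})}
\newcommand{\Cinft}{{\rm C}^{\infty}}
\newcommand{\CT}{{\rm C}^{\infty}_c}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
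\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\title[Totally characteristic convolution operators]{Totally characteristic convolution operators on the Oshima compactification. The exact condition and the commutant of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be the regular representation of $G$ on the Oshima compactification of a symmetric space $G/K$ of non-compact type. Parthasarathy and Ramacher showed that $\pi(f)$ is a totally characteristic operator of order $-\infty$ if $f$ is rapidly decreasing on $G$. We replace this hypothesis by a necessary and sufficient one: the horospherical transform of $f$ is smooth and rapidly decreasing. The resulting operators are exactly the totally characteristic operators of order $-\infty$ that commute with the Laplace--Beltrami operator, and we determine their indicial families. For every $G$, some of them do not come from any rapidly decreasing function.
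\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected, non-compact, real semisimple Lie group with finite centre, $K$ a maximal compact subgroup, and $\X=G/K$. The closure $\overline\X$ of $\X$ in the Oshima compactification $\widetilde\X$ \cite{oshima} is a manifold with corners, whose deepest corner is the Furstenberg boundary $B=K/M$. This paper concerns the operators
\[
\pi(f)u(x)=\int_G f(g)\,u(g^{-1}x)\,dg .
\]
Let $\Sch(G)$ be the space of functions that decay faster than every exponential, together with all their derivatives. The main theorem of Parthasarathy and Ramacher \cite[Theorem 2 and Corollary 1]{PR1} says that for $f\in\Sch(G)$ the operator $\pi(f)$ is given in the charts of $\widetilde\X$ by lacunary symbols of order $-\infty$. In particular, it belongs to Melrose's class $\Lb$.

We determine exactly when this conclusion holds, and which operators arise. Suppose that $f$ is integrable against Harish-Chandra's function $\Xi$. This covers $L^p(G)$ for $1\le p<2$, as well as the Harish-Chandra Schwartz space $\mathcal C(G)$. The horospherical transform $\HH f$ is then an integrable function on $B\times B\times\ak$, and Theorem \ref{thm:1} states that
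\[
\pi(f)\in\Lb\quad\Longleftrightarrow\quad \HH f\ \text{is smooth and rapidly decreasing}.
\]
In that case $\HH f$ is the restriction of the kernel of $\pi(f)$ to the deepest corner. With $\Delta$ the Laplace--Beltrami operator, Theorem \ref{thm:2} gives the converse
\[
\{T\in\Lb: T\Delta=\Delta T\}=\{\pi(f): f\in\mathcal C(G),\ \HH f\ \text{smooth and rapidly decreasing}\}.
\]
It also identifies this algebra with an explicit algebra of entire families of smoothing operators on $B$, and yields a criterion valid for every distribution $f$ on $G$. The gain over $\Sch(G)$ is not merely due to the kernel of $f\mapsto\pi(f)$. By Theorem \ref{thm:3}, for every $G$ there is an $f\in L^1(G)$ such that $\pi(f)$ lies in $\Lb$, but not in $\pi(\Sch(G))$.

The theorem of \cite{PR1} was applied to regularized traces in \cite{PR2}, and carried over to wonderful varieties in \cite{CPR}. Albin, Dimakis, Melrose and Vogan \cite{ADMV} described $\mathcal C(G)$ as a space of conormal functions on a compactification of $G$. Bradd, Higson and Yuncken \cite{BHY} identified a quotient of the action groupoid of $\overline\X$ with the b-groupoid, and studied Mohsen's morphism from $C^*_r(G)$ to its $C^*$-algebra. To our knowledge, neither a necessary and sufficient condition for $\pi(f)\in\Lb$, nor a description of the resulting operators, was known. Theorem \ref{thm:2} may be compared with John's description \cite{john} of the range of the X-ray transform by the ultrahyperbolic equation, which here reads $\Delta_x\K=\Delta_y\K$.

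Our proofs do not use the theorem of \cite{PR1}. They rely on the Paley--Wiener theorems of Eguchi \cite{eguchi}, Oshima--Saburi--Wakayama \cite{OSW} and Arthur \cite{arthur}, and adapt three classical ideas. The first is Harish-Chandra's method of the constant term, see \cite{GV}. The second is tensoring with finite-dimensional representations, as in \cite{kostant,vretare}. The third is Furstenberg's observation \cite{furstenberg} that, under a growth condition, the Laplacian controls all invariant differential operators.

Section \ref{sec:2} describes the invariant differential operators in Oshima's coordinates. Section \ref{sec:3} collects what we need on totally characteristic operators and on Fourier analysis. In Section \ref{sec:4} we show that a crude bound on the kernel of an operator commuting with all invariant differential operators already forces smoothness at every boundary face. Section \ref{sec:5} derives this bound from the behaviour at the deepest corner, and contains the main theorems. In Section \ref{sec:6} we use the heat kernel of $G$ to construct operators outside $\pi(\Sch(G))$, and apply the criterion to resolvents.

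\section{The Oshima compactification and invariant differential operators}\label{sec:2}

Let $\g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, with involution $\theta$, and let $\ak\subset\mathfrak p$ be maximal Abelian. Lengths and the bilinear form $\langle\cdot,\cdot\rangle$ on $\ak^*_\C$ come from the Killing form. Let $\Sigma^+$ be a system of positive roots with multiplicities $m_\alpha$, and put $\rho=\frac12\sum m_\alpha\alpha$. We denote the simple roots by $\alpha_1,\dots,\alpha_l$, and the dual basis of $\ak$ by $H_1,\dots,H_l$. The groups $A,N^\pm,M,W$ have their usual meaning, $\U(\cdot)$ is the complex enveloping algebra, and $o=eK$. The invariant measures on $K$, $M$ and $B$ have mass one.

Every $x\in\X$ lies in $Ke^{x^+}o$ for a unique $x^+\in\overline{\ak^+}$. With $|x|=d(o,x)$ and $|g|=|go|$ one has
\begin{equation}\label{eq:lip}
|x^+-y^+|\le d(x,y),\qquad |(gx)^+-x^+|\le |g| .
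\end{equation}
We normalize the invariant measure by $dx=J(H)\,dH\,db$ in polar coordinates, where $J=\prod_{\alpha\in\Sigma^+}(2\sinh\alpha)^{m_\alpha}$. We write $H\to\infty$ if $\min_j\alpha_j(H)\to\infty$. Thus $J\le e^{2\rho}$ on $\overline{\ak^+}$, and $Je^{-2\rho}\to1$ as $H\to\infty$.

By \cite{oshima}, see also \cite[Section 2]{PR1}, $\widetilde\X$ is a compact analytic $G$-manifold with charts $\varphi_g=g\varphi_e:N^-\times\R^l\to\widetilde U_g$ such that
\[
\varphi_e(n,t)=ne^Ho\qquad\text{if } t_j=e^{-\alpha_j(H)},\ 1\le j\le l .
\]
In these coordinates $\overline\X=\{t_1,\dots,t_l\ge0\}$ and $dx=e^{2\rho(H)}dn\,dH$. The sign changes of the $t_j$ are equivariant diffeomorphisms of $\widetilde\X$ which permute the $2^l$ open orbits transitively. A given point lies in $\widetilde U_k$ for an open dense set of $k\in K$. Hence the sets $\widetilde U_k\times\widetilde U_k$ cover $\widetilde\X\times\widetilde\X$.

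Let $\DD(\X)$ be the algebra of invariant differential operators, and $\Gamma:\DD(\X)\to S(\ak_\C)^W$ the Harish-Chandra isomorphism. The transpose satisfies $\Gamma(D^t)(\lambda)=\Gamma(D)(-\lambda)$. Every $D\in\DD(\X)$ is a left invariant operator on $N^-A\simeq\X$. A root vector $X\in\g^{-\alpha}$ acts there as $e^{-\alpha(H)}X$, where $X$ now denotes the left invariant vector field on $N^-$. Therefore
\begin{equation}\label{eq:PBW}
\tilde D:=e^{\rho(H)}\circ D\circ e^{-\rho(H)}=\sum_\gamma t^{w(\gamma)}X^\gamma p_\gamma(\partial_H),\qquad p_0=\Gamma(D).
\end{equation}
Here the $p_\gamma$ are polynomials, and $X^\gamma$ runs over ordered monomials in the root vectors, $X^\gamma$ having weight $-\sum_j w_j(\gamma)\alpha_j$.

Fix $j$. Let $L$ be the centralizer of $H_j$ in $G$, and put $K_L=K\cap L$ and $N_L^-=N^-\cap L$. The orbit $Z=Lo=N_L^-Ao$ is the product of a line and a symmetric space of non-compact type of rank $l-1$. Let $\rho_L$, $W_L$ and $\Gamma_L:\DD(Z)\to S(\ak_\C)^{W_L}$ be the corresponding objects for $Z$. The function $\delta=e^{(\rho-\rho_L)(H)}$ on $Z$ comes from a positive character of $L$. The following lemma is essentially contained in \cite{oshima}.

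\begin{lemma}\label{lem:1}
For $D\in\DD(\X)$ there is a finite expansion $\tilde D=\sum_{m\ge0}t_j^{2m}\tilde D_m$, where the $\tilde D_m$ are polynomials in the root vector fields, in $\partial_H$, and in the $t_i$ with $i\ne j$. The operator $\tilde D_0$ is tangent to $Z$, where it equals $e^{\rho_L(H)}\circ\Gamma_L^{-1}(\Gamma(D))\circ e^{-\rho_L(H)}$.
\end{lemma}

\begin{proof}
The automorphism of $\g$ that acts on $\g^\alpha$ by $(-1)^{\alpha(H_j)}$, and trivially on $\mathfrak m\oplus\ak$, commutes with $\theta$. It acts on $\DD(\X)$ by multiplying the terms of \eqref{eq:PBW} by $(-1)^{w_j(\gamma)}$. Since it does not change $\Gamma(D)$, it fixes $D$. So only even $w_j(\gamma)$ occur.

The terms with $w_j(\gamma)=0$ are tangent to $Z$. Let $N_j^-$ be the normal subgroup of $N^-$ belonging to the roots with $\alpha(H_j)\neq0$. The terms with $w_j(\gamma)>0$ annihilate the $N_j^-$-invariant functions on $\X$, which we identify with the functions on $Z$. As $L$ normalizes $N_j^-$, the action of $D$ on these functions is an element of $\DD(Z)$. So is its conjugate by $\delta$, which is $e^{-\rho_L(H)}\circ\tilde D_0\circ e^{\rho_L(H)}$. By \eqref{eq:PBW} for $Z$, the image of this element under $\Gamma_L$ is $p_0$.
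\end{proof}

\section{Review of totally characteristic operators and Fourier analysis}\label{sec:3}

\noindent{\bf Totally characteristic operators.} We refer to \cite{melrose,loya} and \cite[Section 3]{PR1}. Let $T$ have the kernel $\K\in\Cinft(\X\times\X)$ with respect to $dy$. Its \emph{normalized kernel} is
\[
\kappa(n,H,n',H')=e^{\rho(H+H')}\,\K(ne^Ho,n'e^{H'}o).
\]
In the chart $\varphi_k$ one uses $\K(k\,\cdot,k\,\cdot)$ instead. Putting $v=H-H'$, so that $t_j'=t_je^{\alpha_j(v)}$, we have
\begin{equation}\label{eq:local}
Tu(n,t)=\int_{\ak}\int_{N^-}\kappa\; e^{-\rho(v)}\,u(n',t')\,dn'\,dv .
\end{equation}
Then $T\in\Lb$ means the following. In every chart, and for every $\chi\in\CT(N^-\times\R^l)$, the function $\chi(n,t)\,\kappa\,\chi(n',t')$ of $(n,n',t,v)$ extends smoothly to $t\in[0,\infty)^l$, and all its derivatives are $O(e^{-N|v|})$ for every $N$. A function of $v$ with this decay is the same as a Schwartz function of $(t_j'/t_j)_j\in\R^l$ supported in $[0,\infty)^l$. Fourier transformation in $n-n'$ and the $1-t_j'/t_j$ therefore turns \eqref{eq:local} into the description by lacunary symbols of order $-\infty$ used in \cite{PR1}. The class $\Lb$ is an ideal in the algebra of totally characteristic operators of finite order.

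Let $T\in\Lb$. On compact subsets of a chart, $x^+-H$ is bounded. Moreover, the fundamental vector fields are tangent to the boundary faces. Hence
\begin{equation}\label{eq:bbound}
|\mathsf X\K(x,y)|\le C_{\mathsf X,N}\,e^{-\rho(x^++y^+)-N|x^+-y^+|},\qquad \mathsf X\in\U(\g\oplus\g),
\end{equation}
where $\mathsf X$ acts by infinitesimal left translations. Call a smooth function on $B\times B\times\ak$ \emph{rapidly decreasing} if all its derivatives are $O(e^{-N|v|})$ for every $N$. The \emph{corner kernel}
\begin{equation}\label{eq:corner}
\kappa_0(kM,k'M,v)=\lim_{H\to\infty}e^{\rho(2H-v)}\,\K(ke^Ho,k'e^{H-v}o)
\end{equation}
exists as a locally uniform limit, and is smooth and rapidly decreasing. Indeed, if $k\in n e^{H_0}MN^+$ with $n\in N^-$, then $ke^Ho$ has the coordinates $(n,H+H_0)$ up to an error tending to zero. With the same notation for $k'$, the limit is $e^{-\rho(H_0+H_0')}$ times the value of $\kappa$ at $(n,n',0,v+H_0-H_0')$. The other charts are treated alike.

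Denote by $\E$ the Fr\'echet space of entire families $F(\lambda)$, $\lambda\in\ak^*_\C$, of smoothing operators on $B$ whose kernels satisfy
\[
\|F\|_N=\sup_{|\Re\lambda|\le N}(1+|\lambda|)^N\|F(\lambda)\|_{{\rm C}^N(B\times B)}<\infty\qquad\text{for all }N.
\]
The transform $h\mapsto\int_\ak h(b,b',v)e^{-\lambda(v)}dv$ maps the smooth, rapidly decreasing functions bijectively onto $\E$. The transform of $\kappa_0$ is the \emph{indicial family} of $T$.

\medskip
\noindent{\bf Fourier analysis.} Define $A(x,kM)\in\ak$ by $x\in kN^+e^{A(x,kM)}o$. By Kostant's convexity theorem, $A(x,b)$ lies in the convex hull of $Wx^+$. For $\lambda\in\ak^*_\C$ put $e_{\lambda,b}(x)=e^{(\lambda+\rho)(A(x,b))}$, and
\[
\PP_\lambda\psi=\int_Be_{\lambda,b}\,\psi(b)\,db,\qquad
\hat u(\lambda,b)=\int_\X u\,e_{-\lambda,b}\,dx,\qquad
\pi_\lambda(g)\psi(b)=e_{-\lambda,b}(go)\,\psi(g^{-1}b).
\]
One has $De_{\lambda,b}=\Gamma(D)(\lambda)e_{\lambda,b}$ and $\Gamma(\Delta)(\lambda)=\langle\lambda,\lambda\rangle-|\rho|^2$. The Poisson transform $\PP_\lambda$ intertwines $\pi_\lambda$ with $\pi$. We write $\Phi_\lambda=\PP_\lambda1$ and $\Xi(g)=\Phi_0(go)\le1$. The space $\Sch(G)$ consists of the smooth functions all of whose left derivatives are $O(e^{-N|g|})$ for every $N$, and $\Sch(\X)$ of the right $K$-invariant ones among them. We shall use four known results.

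\begin{itemize}
\item[(F1)] \cite[Chapters II and VI]{helgason} For $\lambda\in i\ak^*$, $\PP_\lambda$ is injective on $L^1(B)$. For $w\in W$ there is a unitary operator $U_w(\lambda)$ on $L^2(B)$ which intertwines $\pi_\lambda$ with $\pi_{w\lambda}$, fixes $1$, and satisfies $\PP_{w\lambda}U_w(\lambda)=\PP_\lambda$.

\item[(F2)] \cite[Chapter II, Theorem 3.16 and its proof]{helgason} Let $\lambda\in\ak^*$, with $\lambda-\rho$ dominant. Then $\Phi_\lambda(x)e^{(\rho-\lambda)(x^+)}$ lies between two positive constants. For $\psi\in{\rm C}(B)$ one has $e^{(\rho-\lambda)(H)}\PP_\lambda\psi(ke^Ho)\to{\bf c}(\lambda)\psi(kM)$ uniformly in $k$ as $H\to\infty$, where $\bf c$ is Harish-Chandra's function.

\item[(F3)] \cite{eguchi,OSW} The map $u\mapsto\hat u$ is a bijection from $\Sch(\X)$ onto the space of entire functions $\psi:\ak^*_\C\to\Cinft(B)$ such that $\PP_\lambda\psi(\lambda)$ is $W$-invariant in $\lambda$, and $(1+|\lambda|)^N\|\psi(\lambda)\|_{{\rm C}^N}$ is bounded on $|\Re\lambda|\le N$ for all $N$. The inverse is $u=\int_{i\ak^*}\PP_\lambda\psi(\lambda)\,d\omega(\lambda)$, where $d\omega={\rm const}\,|{\bf c}(\lambda)|^{-2}d\lambda$ has a density of polynomial growth.

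\item[(F4)] \cite{arthur} Let $F:i\ak^*\to\Cinft(B\times B)$ be a Schwartz function such that, as operators,
\begin{equation}\label{eq:W}
U_w(\lambda)F(\lambda)=F(w\lambda)U_w(\lambda),\qquad w\in W,\ \lambda\in i\ak^*.
\end{equation}
Then there is an $f\in\mathcal C(G)$ with $\pi_\lambda(f)=F(\lambda)$ for all $\lambda\in i\ak^*$.
\end{itemize}

Let $\E^W\subset\E$ be the subalgebra defined by \eqref{eq:W}. For $F\in\E^W$ put
\[
T_Fu=\int_{i\ak^*}\PP_\lambda F(\lambda)\hat u(\lambda)\,d\omega(\lambda),\qquad u\in\CT(\X).
\]
This operator has the smooth kernel
\begin{equation}\label{eq:KF}
\K_F(go,g'o)=\int_{i\ak^*}\big(F(\lambda)\pi_\lambda(g')1,\pi_\lambda(g)1\big)_{L^2(B)}\,d\omega(\lambda).
\end{equation}

Finally, normalize $dn$ on $N^+$ by $dg=e^{-2\rho(v)}dn\,dv\,dk$ for $g=ne^vk$. The \emph{horospherical transform} of $f\in L^1(G,\Xi\,dg)$ is
\[
\HH f(kM,k'M,v)=e^{-\rho(v)}\int_M\int_{N^+}f(kne^vmk'^{-1})\,dn\,dm .
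\]
The substitution $g=kne^vmk'^{-1}$ shows that $\int\HH|f|=\int|f|\,\Xi\,dg$. It also shows that for $\lambda\in i\ak^*$ the operator $\pi_\lambda(f):{\rm C}(B)\to L^1(B)$ has the kernel
\begin{equation}\label{eq:slice}
\int_\ak\HH f(b,b',v)\,e^{-\lambda(v)}\,dv .
\end{equation}
Thus $\HH f$ is smooth and rapidly decreasing, after a change on a null set, precisely when $\lambda\mapsto\pi_\lambda(f)$ extends to an element of $\E$.

\section{Boundary regularity of kernels}\label{sec:4}

In this section we study kernels which obey \eqref{eq:bbound} only up to a fixed power of the boundary defining functions.

\begin{definition}
Let $s=\sum s_j\alpha_j$ with integers $s_j\ge0$. Then $\NN_s$ is the space of all $\K\in\Cinft(\X\times\X)$ such that $D_x\K=D^t_y\K$ for all $D\in\DD(\X)$, and
\begin{equation}\label{eq:Ns}
|\mathsf X\K(x,y)|\le C_{\mathsf X,N}\,e^{s(x^+)-\rho(x^++y^+)-N|x^+-y^+|}
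\end{equation}
for all $\mathsf X\in\U(\g\oplus\g)$ and all $N$.
\end{definition}

The best constants $C_{\mathsf X,N}$ define the topology of $\NN_s$. The algebra $\U(\g\oplus\g)$ acts continuously on $\NN_s$, and by \eqref{eq:lip} compact subsets of $G\times G$ act equicontinuously. For a differential operator $P$ and a weight $w(H)$, we write $P\kappa=\OO(w)$ if for every $N$ there is a continuous seminorm $p$ on $\NN_s$ with
\[
|(P\kappa)(e,H,e,H')|\le p(\K)\,w(H)\,e^{-N|H-H'|},\qquad \K\in\NN_s,\quad H,H'\in\overline{\ak^+}.
\]
Let $\mathcal R$ be the algebra generated by the $t_i$ and $t_i'$, the left invariant vector fields in $n$ and $n'$, and the derivatives in $H$ and $H'$. If $P$ is an operator in $(H,H')$ with constant coefficients, then
\begin{equation}\label{eq:stable}
P\kappa=\OO(w)\quad\Longrightarrow\quad RP\kappa=\OO(w)\ \text{ for all }R\in\mathcal R .
\end{equation}
Indeed, $t_i,t_i'\le1$ on the chamber. A monomial in the other generators commutes with $P$, and along $n=n'=e$ its effect on $\kappa$ is to replace $\K$ by some $\mathsf X\K$.

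Fix $j$, and let $Z$ be as in Section \ref{sec:2}. We first record an estimate expressing finite propagation speed. Write $\Omega_r$ for the closed $r$-neighbourhood of a compact set $\Omega\subset Z$.

\begin{lemma}\label{lem:2}
Let $Y_1,\dots,Y_d\in\ak$, $d\ge1$, be permuted by $W_L$, with $|Y_i|\le c_0$. Regard $Q=\prod_i(\partial_\tau+Y_i)$ as an element of $\DD(Z)[\partial_\tau]$ by means of $\Gamma_L$. If $u\in\Cinft(Z\times\R)$ vanishes for large $|\tau|$, then for either sign
\[
\|u(\cdot,0)\|_{L^2(\Omega)}\le\int_0^\infty\tau^{d-1}\,\|Qu(\cdot,\pm\tau)\|_{L^2(\Omega_{c_0\tau})}\,d\tau .
\]
\end{lemma}

\begin{proof}
By symmetry we may take the plus sign. After a cutoff far away from $\Omega$, we may assume that $u$ has compact support. The Fourier transform of $Z$ turns $Q$ into $\prod_i(\partial_\tau+\lambda(Y_i))$. Solving these $d$ ordinary differential equations gives
\[
\hat u(\lambda,0)=(-1)^d\int_{\R_+^d}e^{\lambda(\sum\tau_iY_i)}\,\widehat{Qu}\big(\lambda,\textstyle\sum\tau_i\big)\,d\tau_1\cdots d\tau_d
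=\displaystyle\int_0^\infty m_\tau(\lambda)\,\widehat{Qu}(\lambda,\tau)\,d\tau .
\]
Here $m_\tau$ is entire and $W_L$-invariant, and $|m_\tau(\lambda)|\le\tau^{d-1}e^{c_0\tau|\Re\lambda|}$. By the Plancherel theorem, the multiplier $m_\tau$ has norm at most $\tau^{d-1}$ on $L^2(Z)$. By the spherical Paley--Wiener theorem \cite[Section 6.6]{GV}, it is the convolution with a distribution supported in the closed ball of radius $c_0\tau$.
\end{proof}

Let $\partial$ and $\partial'$ be the derivatives in the direction $H_j$ with respect to $H$ and $H'$, and put $\vartheta=\partial+\partial'$. In the variables $\sigma=(t_1^2,\dots,t_l^2)$ and $v$ one has $\vartheta=-2\sigma_j\partial_{\sigma_j}$, so that
\[
P_r:=\prod_{i=0}^{r-1}(\vartheta+2i)=(-2)^r\,t_j^{2r}\,\partial_{\sigma_j}^r .
\]

\begin{lemma}\label{lem:3}
For every $r\ge0$ one has $P_r\kappa=\OO(t_j^{2r}e^{s(H)})$.
\end{lemma}

\begin{proof}
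The case $r=0$ is \eqref{eq:Ns}. Assume the assertion for $P_0,\dots,P_r$.

\emph{Step 1. A hyperbolic equation.} Define $D_i\in\DD(\X)$ by
\[
\prod_{Y\in WH_j}(\zeta+Y)=\sum_i\Gamma(D_i)\,\zeta^i ,
\]
the product being over the orbit of $H_j$. The differential equations for $\K$ imply
\[
\sum_i(\partial')^i(\tilde D_i)_x\,\kappa=\sum_i(\partial')^i(\widetilde{D_i^t})_y\,\kappa .
\]
Expand both sides by Lemma \ref{lem:1}, and restrict to $Z\times Z$. On the right, the terms with $m=0$ add up to the operator belonging to $\prod_Y(H_j-Y)=0$. On the left they add up to $q\vartheta$, where
\[
q=\prod_{Y\in WH_j,\ Y\ne H_j}(\partial'+Y).
\]
This is a non-constant polynomial in $\partial'$ with coefficients in $S(\ak_\C)^{W_L}$, which act in the first variable as in Lemma \ref{lem:1}. Hence, on $Z\times Z$,
\[
q\,\vartheta\kappa=\sum_{m\ge1}\big(t_j^{2m}R_m+(t_j')^{2m}R_m'\big)\kappa ,
\]
with finitely many $R_m,R_m'\in\mathcal R$ commuting with $\vartheta$.

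Apply $\prod_{i=1}^r(\vartheta+2i)$ to this equation. On passing $t_j^{2m}$ or $(t_j')^{2m}$, it becomes $\prod_{i=1}^r(\vartheta+2i-2m)$, which is divisible by $P_{r+1-m}$ if $m\le r+1$. Since $t_j'\le t_je^{C|v|}$, the induction hypothesis and \eqref{eq:stable} yield
\begin{equation}\label{eq:qP}
qP_{r+1}\kappa=\OO(t_j^{2r+2}e^{s(H)}).
\end{equation}

\emph{Step 2. Reduction to $Z\times\R$.} It remains to remove $q$. Fix $H,H'\in\overline{\ak^+}$, and put $v=H-H'$ and $a=\alpha_j(H)$. All constants and seminorms below are independent of $H$ and $H'$. Let $C_0$ be a large constant. If $a\le C_0(1+|v|)$, the desired bound follows from $P_{r+1}\kappa=\OO(e^{s(H)})$. So assume that $a>C_0(1+|v|)$.

As $H_j$ is central in the Lie algebra of $L$, the vector field $\partial$ is an infinitesimal left translation on $Z$. Hence $P_{r+1}\kappa$ coincides on $Z\times Z$ with the normalized kernel of $\K_1=\mathsf X\K$, where $\mathsf X$ is a polynomial in $(H_j,H_j)$. Put
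\[
u_\K(z,\tau)=\delta(z)\,e^{\rho(H')}\,\K_1(e^{-\tau H_j}z,\,e^{H'+\tau H_j}o),\qquad (z,\tau)\in Z\times\R .
\]
Write $z=ke^{z^\dagger}o$, where $k\in K_L$ and $\alpha_i(z^\dagger)\ge0$ for $i\ne j$. If $\kappa^k$ is the normalized kernel of $\K(k\,\cdot,\cdot)$, then
\begin{equation}\label{eq:u}
e^{\rho_L(z^\dagger)}u_\K(z,\tau)=(P_{r+1}\kappa^k)(e,\,z^\dagger-\tau H_j,\,e,\,H'+\tau H_j).
\end{equation}
Applying an element of $\DD(Z)[\partial_\tau]$ to $u_\K$ amounts to applying an element of $\mathcal R$ to $P_{r+1}\kappa^k$ in \eqref{eq:u}. Under this correspondence $\partial_\tau$ becomes $\partial'-\partial$, so that
\[
Q=\prod_{Y\in WH_j,\ Y\ne H_j}(\partial_\tau+H_j+Y)
\]
becomes $q$. The essential point is that the propagation speed satisfies
\[
c_0:=\max_{Y\in WH_j,\ Y\ne H_j}|H_j+Y|<2|H_j| .
\]

\emph{Step 3. Integration away from the diagonal.} Choose the sign $\pm$ such that $\pm\langle v,H_j\rangle\le0$. Put $\Omega=\{z:|z^\dagger-H|\le1\}$, and consider the points $(z,\tau)$ with
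\[
0\le\pm\tau\le\epsilon a+1,\qquad z\in\Omega_{c_0|\tau|}.
\]
They satisfy $|z^\dagger-H|\le1+c_0|\tau|$, by \eqref{eq:lip} for $Z$. If $\epsilon>0$ is small and $C_0$ is large, then both $z^\dagger-\tau H_j$ and $H'+\tau H_j$ lie in $\overline{\ak^+}$. Their distance is at least
\[
\big(|v|^2+4\tau^2|H_j|^2\big)^{1/2}-c_0|\tau|-1\ \ge\ c\,(|v|+|\tau|)-1
\]
with a constant $c>0$.

Let $\chi\in\Cinft(\R)$ be $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and put $u=\chi(|\tau|-\epsilon a)\,u_\K$. We claim that for every $N$ there is a seminorm $p$ such that, at the above points,
\begin{equation}\label{eq:Qu}
e^{\rho_L(z^\dagger)}|Qu(z,\tau)|\le p(\K)\,e^{s(H)-(2r+2)a}\,e^{-N(|v|+|\tau|)} .
\end{equation}
For the term $\chi\,Qu_\K$ this follows from \eqref{eq:qP}, because the values of the weight at $z^\dagger-\tau H_j$ and at $H$ differ by a factor of at most $Ce^{C|\tau|}$. The other terms are supported in $|\tau|\ge\epsilon a$. For them we use $RP_{r+1}\kappa=\OO(e^{s(H)})$, and the decay in $\tau$ supplies the factor $e^{-(2r+2)a}$.

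The density of $dz$ in polar coordinates is $O(e^{2\rho_L(z^\dagger)})$. Hence \eqref{eq:Qu} and Lemma \ref{lem:2} give
\[
\|u_\K(\cdot,0)\|_{L^2(\Omega)}\le p(\K)\,e^{s(H)-(2r+2)a-N|v|}
\]
with a new seminorm $p$. A left derivative of $u_\K$ with respect to $L$ is of the form $u_{\mathsf X'\K}$, so it obeys a bound of the same kind. The map $g\mapsto ge^Ho$ sends a fixed neighbourhood of the identity of $N_L^-A$ into $\Omega$, and carries left Haar measure to ${\rm const}\cdot e^{-2\rho_L(H)}dz$. Sobolev's inequality on that neighbourhood therefore gives the same bound for $e^{\rho_L(H)}|u_\K(e^Ho,0)|$. By \eqref{eq:u}, this is the assertion for $P_{r+1}$.
\end{proof}

\begin{proposition}\label{prop:1}
Every $\K\in\NN_s$ is the kernel of an operator in $\Lb$. In each chart, its normalized kernel is a smooth function of $(n,n',t_1^2,\dots,t_l^2,v)$ up to the boundary.
\end{proposition}

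\begin{proof}
We first show that $\NN_s=\NN_0$. Suppose that $s_j\ge1$. For $H,H'\in\overline{\ak^+}$ put $a=\alpha_j(H)$ and $\tau_0=\min(a,\alpha_j(H'))\ge a-C|v|$. Along $n=n'=e$,
\[
\kappa(H,H')=\kappa(H-\tau_0H_j,H'-\tau_0H_j)+\int_0^{\tau_0}(\vartheta\kappa)(H-\tau H_j,H'-\tau H_j)\,d\tau .
\]
Up to a factor $p(\K)e^{-N|v|}$, the first term is bounded by $e^{s(H)-\tau_0}$. By Lemma \ref{lem:3}, the integrand is bounded in the same sense by $e^{s(H)-2a+\tau}$. Thus $\kappa=\OO(e^{(s-\alpha_j)(H)})$. Applying this to the $K\times K$-translates of each $\mathsf X\K$ shows that $\K\in\NN_{s-\alpha_j}$. By iteration, $\K\in\NN_0$.

Now use Lemma \ref{lem:3} with $s=0$, together with \eqref{eq:stable}. The resulting estimates concern $n=n'=e$ and $t_i,t_i'\le1$. Translating $\K$ by compact subsets of $G\times G$ extends them to arbitrary bounded sets of $n,n',t,t'$ in any chart. Let $\kappa_1$ be $\kappa$ multiplied by smooth cutoffs in $(n,\sigma)$ and $(n',\sigma')$, where $\sigma_i'=\sigma_ie^{2\alpha_i(v)}$. The derivatives of the cutoffs grow at most exponentially in $v$. Hence
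\[
\partial_{\sigma_j}^r\,\partial^\beta_{n,n',v}\,\kappa_1=O(e^{-N|v|})\qquad\text{for all } j,r,\beta,N,
\]
uniformly for $\sigma\in(0,\infty)^l$.

It remains to pass to mixed derivatives in $\sigma$. If a smooth function $h$ on $(-1,1)^l$ has bounded pure derivatives of all orders, then the Fourier coefficients of $h(\cos\theta_1,\dots,\cos\theta_l)$ decay faster than any power. Each derivative of the Chebyshev polynomials grows polynomially with the degree. So the Chebyshev series of $h$ converges in $\Cinft([-1,1]^l)$, and each derivative of $h$ is bounded in terms of finitely many pure ones. Applying this to $\partial^\beta_{n,n',v}\kappa_1$ on a large cube $(0,C)^l$ completes the proof.
\end{proof}

\section{Invariant integral operators}\label{sec:5}

We now relate the behaviour of a kernel at the deepest corner to its behaviour on all of $\overline\X$. The first step is a quantitative form of (F3), in which the tube exceeds the natural one only by a fixed amount.

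Let $\mu\in\ak^*$ be the highest restricted weight of an irreducible finite-dimensional representation $V$ of $G$ with a $K$-fixed vector $v_0\neq0$. By the Cartan--Helgason theorem, these $\mu$ form a semigroup which spans $\ak^*$, and the component of $v_0$ of weight $\mu$ is non-zero. The set $\Pi_\mu$ of restricted weights of $V$ lies in the convex hull of $W\mu$.

\begin{lemma}\label{lem:4}
There are $C$ and $N$, depending on $\mu$, such that for all $u\in\Sch(\X)$ and $x\in\X$
\[
e^{\mu(x^+)}|u(x)|\le C\max_{\nu\in\Pi_\mu}\ \sup_{|\Re\lambda+\nu|\le1}(1+|\lambda|)^N\|\hat u(\lambda)\|_{{\rm C}^N(B)} .
\]
\end{lemma}

\begin{proof}
Give $V$ a $K$-invariant inner product for which $\mathfrak p$ acts symmetrically. Let $\mathcal V$ be the space of the functions $go\mapsto(gv_0,v_1)$ on $\X$, where $v_1\in V$. It contains the $K$-invariant function $h(go)=(gv_0,v_0)$, which satisfies $h(x)\ge c\,e^{\mu(x^+)}$ with $c>0$. Write $e_\lambda=e_{\lambda,eM}$, and consider the space
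\[
\mathcal M=\sum_{\nu\in\Pi_\mu}\C[\lambda]\,\U(\mathfrak k)\,e_{\lambda+\nu}
\]
of functions of $(\lambda,x)$. It is $\g$-stable by the Iwasawa decomposition. We claim that every element of $\mathcal Ve_\lambda$ is carried into $\mathcal M$ by multiplication with some non-zero polynomial in $\lambda$.

Choose a basis $h_1,h_2,\dots$ of $\mathcal V$ consisting of eigenvectors of the Casimir element of $\mathfrak m$, such that $h_i(e^Hx)=e^{\nu_i(H)}h_i(x)$ with $\nu_i\in\Pi_\mu$ and $\langle\nu_i,\rho\rangle$ non-decreasing. Let $i^*<i$ be the number of indices $i'$ with $\langle\nu_{i'},\rho\rangle<\langle\nu_i,\rho\rangle$. Then $\mathfrak n^+h_i$ lies in the span of $h_1,\dots,h_{i^*}$. Put
\[
\mathcal F_i=\sum_{i'\le i}\C[\lambda]\,\U(\g)(h_{i'}e_\lambda),\qquad \mathcal F_0=0.
\]
Writing the Casimir element $C_\g$ of $\g$ with the factors from $\mathfrak n^+$ on the right, one sees that
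\[
(C_\g-c_i(\lambda))(h_ie_\lambda)\in\mathcal F_{i^*},\qquad c_i(\lambda)=\langle\lambda+\nu_i,\lambda+\nu_i\rangle+{\rm const}.
\]
Let $p_i(\zeta)=\prod_{i'\le i^*}(\zeta-c_{i'}(\lambda))$. As $C_\g$ is central, $p_i(C_\g)$ annihilates $\mathcal F_{i^*}$. Hence $p_i(C_\g)(h_ie_\lambda)$ is $N^+$-invariant, and it transforms under $A$ like $e_{\lambda+\nu_i}$. Since $N^+A$ is transitive on $\X$, it lies in $\C[\lambda]e_{\lambda+\nu_i}$. On the other hand, it is congruent to $p_i(c_i(\lambda))\,h_ie_\lambda$ modulo $\mathcal F_{i^*}$. The polynomial $p_i(c_i(\lambda))$ is non-zero, because $\nu_{i'}\ne\nu_i$ for $i'\le i^*$. The claim follows by induction on $i$.

Apply the claim to $h$, replace $\lambda$ by $-\lambda$, and integrate against the $K$-translates of $u$. Elements of $\U(\mathfrak k)$ become derivatives in $b$. We obtain a polynomial $p\ne0$ such that
\[
|p(\lambda)\,\widehat{hu}(\lambda,b)|\le C(1+|\lambda|)^{N}\sum_{\nu\in\Pi_\mu}\|\hat u(\lambda-\nu)\|_{{\rm C}^{N}(B)} .
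\]
The function $\widehat{hu}$ is entire, since $hu\in\Sch(\X)$. Every entire function $\phi$ satisfies the Ehrenpreis--Malgrange inequality $|\phi(\lambda)|\le C_p\sup_{|\zeta|\le1}|(p\phi)(\lambda+\zeta)|$, see \cite[Section 7.3]{hormander}. This bounds $\widehat{hu}$ on $i\ak^*$. The inversion formula for $hu$, together with $\Phi_0\le1$, gives the lemma.
\end{proof}

\begin{proposition}\label{prop:2}
There is an $s$ such that $\K_F\in\NN_s$ for all $F\in\E^W$.
\end{proposition}

\begin{proof}
The differential equations follow from \eqref{eq:KF}. For $y=g'o$ put $\psi_y(\lambda)=F(\lambda)\pi_\lambda(g')1$. By \eqref{eq:W} we have $U_w(\lambda)\psi_y(\lambda)=\psi_y(w\lambda)$ on $i\ak^*$, so $\psi_y$ satisfies the conditions of (F3). Hence $\K_F(\cdot,y)\in\Sch(\X)$, with Fourier transform $\psi_y$. If $\nu\in\Pi_\mu$ and $|\Re\lambda+\nu|\le1$, the convexity theorem gives
\[
\|\pi_\lambda(g')1\|_{L^1(B)}=\int_Be^{(\rho-\Re\lambda)(A(y,b))}\,db\le e^{\mu(y^+)+|y|} .
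\]
By Lemma \ref{lem:4}, $|\K_F(x,y)|\le Ce^{-\mu(x^+-y^+)+|y|}$. The family $F(-\bar\lambda)^*$ also lies in $\E^W$, and gives the kernel $\overline{\K_F(y,x)}$. Therefore
\[
|\K_F(x,y)|\le C_\mu\,e^{-|\mu(x^+-y^+)|+|x|+|y|}.
\]
Letting $\mu$ run through large multiples of a basis of $\ak^*$, we get
\[
|\K_F(x,y)|\le C_N\,e^{2|x|-N|x^+-y^+|}\qquad\text{for all }N.
\]
The space $\E^W$ is stable under left and right multiplication by $d\pi_\lambda(X)$, $X\in\g$. So every $\mathsf X\K_F$ is again of the form \eqref{eq:KF}, and satisfies the same estimate. Any $s$ with $s(H)\ge2|H|+2\rho(H)$ on $\overline{\ak^+}$ will do.
\end{proof}

In the opposite direction, we recognize the operators $T_F$ by their action on Poisson transforms.

\begin{lemma}\label{lem:5}
Let $Tu(x)=\int u\,d\nu_x$, where the $\nu_x$ are Radon measures on $\X$ with $\int\Phi_0\,d|\nu_x|<\infty$. Suppose that $F\in\E$, and that $T\PP_\lambda=\PP_\lambda F(\lambda)$ on ${\rm C}(B)$ for all $\lambda\in i\ak^*$. Then $F\in\E^W$ and $T=T_F$.
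\end{lemma}

\begin{proof}
On $K$-finite functions,
\[
\PP_{w\lambda}F(w\lambda)U_w(\lambda)=T\PP_{w\lambda}U_w(\lambda)=T\PP_\lambda=\PP_{w\lambda}U_w(\lambda)F(\lambda),
\]
and (F1) gives \eqref{eq:W}. Since $|\PP_\lambda\psi|\le\|\psi\|_\infty\Phi_0$, we may apply $T$ under the integral sign in the inversion formula. This gives $T=T_F$.
\end{proof}

\begin{proposition}\label{prop:3}
Let $T\in\Lb$ commute with $\Delta$, and let $F$ be its indicial family. Then $T\PP_\lambda=\PP_\lambda F(\lambda)$ on ${\rm C}(B)$ for all $\lambda\in\ak^*_\C$. Consequently, $F\in\E^W$ and $T=T_F$.
\end{proposition}

\begin{proof}
By \eqref{eq:bbound}, both sides are defined and entire in $\lambda$. So we may assume that $\lambda$ is real, and that $\lambda-\rho$ and all $\lambda-\alpha_j-\rho$ are dominant. For $\psi\in{\rm C}(B)$ put
\[
u=T\PP_\lambda\psi-\PP_\lambda F(\lambda)\psi,\qquad E=|\lambda|^2-|\rho|^2 .
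\]
Since $\Delta_x\K=\Delta_y\K$, an integration by parts, justified by \eqref{eq:bbound}, shows that $\Delta u=Eu$. In polar coordinates, $e^{(\rho-\lambda)(H)}\,T\PP_\lambda\psi(ke^Ho)$ is the integral over $(k',H')\in K\times\ak^+$ of
\[
\big[e^{\rho(H+H')}\K(ke^Ho,k'e^{H'}o)\big]\;e^{-\lambda(H-H')}\;\big[e^{(\rho-\lambda)(H')}\PP_\lambda\psi(k'e^{H'}o)\big]\;\big[J(H')e^{-2\rho(H')}\big].
\]
By \eqref{eq:bbound}, \eqref{eq:corner}, (F2) and dominated convergence in $v=H-H'$, this integral is bounded, and tends to ${\bf c}(\lambda)F(\lambda)\psi(kM)$ uniformly in $k$ as $H\to\infty$. Thus $u/\Phi_\lambda$ is bounded, and tends to zero as $x^+\to\infty$. By (F2), $\Phi_{\lambda-\alpha_j}/\Phi_\lambda$ is comparable to $e^{-\alpha_j(x^+)}$. Hence, for every $\eta>0$,
\begin{equation}\label{eq:barrier}
|u|\le\eta\,\Phi_\lambda+C_\eta\sum_j\Phi_{\lambda-\alpha_j}.
\end{equation}

We have $|\lambda-\alpha_j|<|\lambda|$. Choose $\epsilon>0$ so small that all $\lambda_j=(1+\epsilon)(\lambda-\alpha_j)$ satisfy $|\lambda_j|<|\lambda|$, and put $\Psi=\sum_j\Phi_{\lambda_j}$. Then $(\Delta-E)\Psi<0$, and $\Phi_{\lambda-\alpha_j}/\Psi\to0$ as $|x|\to\infty$.

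Suppose that $(\Re u-\eta\Phi_\lambda)/\Psi$ is positive somewhere. By \eqref{eq:barrier}, it attains a maximum $c>0$ at some point $x_0$. The function $\Re u-\eta\Phi_\lambda-c\Psi$ then has the maximum $0$ at $x_0$. But its Laplacian there is $-c(\Delta-E)\Psi(x_0)>0$, a contradiction. Letting $\eta\to0$ we find $\Re u\le0$. The same holds for all complex multiples of $\psi$, so $u=0$. The last assertion follows from Lemma \ref{lem:5}.
\end{proof}

We arrive at the main results.

\begin{theorem}\label{thm:1}
Let $f\in L^1(G,\Xi\,dg)$. Then $\pi(f)\in\Lb$ if and only if the horospherical transform $\HH f$ is smooth and rapidly decreasing. In this case $\HH f$ is the corner kernel of $\pi(f)$. If in addition $f\in L^1(G)$, so that $\pi(f)$ acts on ${\rm C}(\widetilde\X)$, then $\pi(f)$ is locally given by lacunary symbols of order $-\infty$ on all of $\widetilde\X$.
\end{theorem}

\begin{theorem}\label{thm:2}
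For a continuous linear operator $T:\CT(\X)\to\mathcal D'(\X)$ the following are equivalent:
\begin{itemize}
\item[i)] $T\in\Lb$, and $T$ commutes with $\Delta$;
\item[ii)] the kernel of $T$ lies in $\NN_s$ for some $s$;
\item[iii)] $T=T_F$ for some $F\in\E^W$;
\item[iv)] $T=\pi(f)$ for some $f\in\mathcal C(G)$ such that $\HH f$ is smooth and rapidly decreasing.
\end{itemize}
The indicial family defines an algebra isomorphism from the commutant of $\Delta$ in $\Lb$ onto $\E^W$, with inverse $F\mapsto T_F$.
\end{theorem}

\begin{corollary}\label{cor:1}
\begin{itemize}
\item[a)] Let $f$ be any distribution on $G$. Then $\pi(f)\in\Lb$ if and only if $(go,g'o)\mapsto\int_Kf(gkg'^{-1})\,dk$ is smooth and satisfies \eqref{eq:Ns} for some $s$.
\item[b)] A non-negative function $f\in\mathcal C(G)$ satisfies $\pi(f)\in\Lb$ if and only if $f\in\Sch(G)$.
\item[c)] A totally characteristic operator of any order on $\overline\X$ that commutes with $\Delta$ commutes with all of $\DD(\X)$.
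\end{itemize}
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Since $\Phi_0(g^{-1}x)\le C_x\,\Xi(g)$, the operator $\pi(f)$ is given by measures as in Lemma \ref{lem:5}. Fubini's theorem yields
\begin{equation}\label{eq:int}
\pi(f)\PP_\lambda\psi=\PP_\lambda\pi_\lambda(f)\psi,\qquad\lambda\in i\ak^*,\ \psi\in{\rm C}(B).
\end{equation}
Suppose that $\HH f$ is smooth and rapidly decreasing. Then $\pi_\lambda(f)$ extends to some $F\in\E$ by \eqref{eq:slice}. Lemma \ref{lem:5} gives $F\in\E^W$ and $\pi(f)=T_F$. Propositions \ref{prop:2} and \ref{prop:1} show that $\pi(f)\in\Lb$.

Conversely, let $\pi(f)\in\Lb$, with indicial family $F$. As $\pi(f)$ commutes with $\Delta$, Proposition \ref{prop:3}, \eqref{eq:int} and (F1) give $\pi_\lambda(f)=F(\lambda)$ on $i\ak^*$. By \eqref{eq:slice} and the injectivity of the Fourier transform, $\HH f=\kappa_0$ almost everywhere.

Suppose moreover that $f\in L^1(G)$. The sign changes of the $t_j$ commute with $\pi(f)$. So \eqref{eq:local} holds on each open orbit with the same function $\kappa$ of $(n,n',t_1^2,\dots,t_l^2,v)$. By Proposition \ref{prop:1}, this function is smooth in $t\in\R^l$, and after a cutoff all its derivatives are $O(e^{-N|v|})$. By continuity, \eqref{eq:local} holds on the whole chart. As explained in Section \ref{sec:3}, this is the representation by a lacunary symbol.
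\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The implications i) $\Rightarrow$ iii) $\Rightarrow$ ii) $\Rightarrow$ i) are Propositions \ref{prop:3}, \ref{prop:2} and \ref{prop:1}. Theorem \ref{thm:1} gives iv) $\Rightarrow$ i). Now let $F\in\E^W$. By Cauchy's estimates it is a Schwartz function on $i\ak^*$, so (F4) provides $f\in\mathcal C(G)$ with $\pi_\lambda(f)=F(\lambda)$. Then $\HH f$ is smooth and rapidly decreasing, and $\pi(f)=T_F$ by \eqref{eq:int} and Lemma \ref{lem:5}. This proves iii) $\Rightarrow$ iv). By Theorem \ref{thm:1}, it also shows that $T_F$ has the indicial family $F$. Finally, the indicial map is multiplicative by Proposition \ref{prop:3} and (F1).
\end{proof}

\begin{remark}\label{rem:1}
Let $f\in\Sch(G)$. Each derivative of $\HH f$ is a combination, with bounded coefficients, of horospherical transforms of two-sided derivatives of $f$. It is therefore integrable against $e^{N|v|}$ for all $N$, because $|A(go,b)|\le|g|$. By Sobolev's inequality, $\HH f$ is rapidly decreasing. Thus Theorem \ref{thm:1} contains \cite[Theorem 2 and Corollary 1]{PR1}.
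\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:1}]
a) Up to a constant, the given distribution is the kernel of $\pi(f)$. Since $\pi(f)$ commutes with $\DD(\X)$, the assertion is the equivalence of i) and ii).

b) Sufficiency is Remark \ref{rem:1}. If $\pi(f)\in\Lb$, then Tonelli's theorem and Theorem \ref{thm:1} give
\[
\int_Gf(g)\,\Phi_\lambda(go)\,dg=\int\HH f(b,b',v)\,e^{\lambda(v)}\,db\,db'\,dv<\infty\qquad\text{for all }\lambda\in\ak^*.
\]
By (F2), $\int fe^{N|g|}dg<\infty$ for all $N$. All left derivatives of $f$ are bounded. The Gagliardo--Nirenberg inequality on the right translates of a fixed ball now shows that $f\in\Sch(G)$.

c) Let $T$ be such an operator, and $f\in\CT(G)$. Then $T\pi(f)$ satisfies i), hence ii). So $[D,T]\pi(f)=0$ for all $D\in\DD(\X)$. Let $f$ tend to the Dirac measure.
\end{proof}

\section{Heat and resolvent kernels}\label{sec:6}

One might guess that the commutant in Theorem \ref{thm:2} is just $\pi(\Sch(G))$. We show that this never happens. The obstruction comes from unitary representations that sit in the spherical principal series far away from $i\ak^*$. In rank one they were found in \cite{JW,johnson}.

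\begin{lemma}\label{lem:6}
There are $\lambda\in\ak^*$ of arbitrarily large length such that $\pi_\lambda$ contains a non-zero unitarizable $(\g,K)$-submodule.
\end{lemma}

\begin{proof}
Let first $l=1$, and identify $\alpha=\alpha_1$ with $1$. By \cite{JW,johnson}, see also \cite[Chapter III, Section 11]{helgason}, the operator $U_{-1}(\lambda)$ acts on each $K$-type by $Q(\lambda)/Q(-\lambda)$, where
\[
Q(\lambda)=(\rho+\lambda)_p\quad\text{if }m_{2\alpha}=0,\qquad
Q(\lambda)=\Big(\frac{\rho+\lambda}2\Big)_p\Big(\frac{\rho+\lambda+1-m_{2\alpha}}2\Big)_q\quad\text{if }m_{2\alpha}\in\{1,3,7\}.
\]
Here $(z)_p=z(z+1)\cdots(z+p-1)$. The integers $p,q\ge0$ depend on the $K$-type, and can be arbitrarily large simultaneously.

Let $\lambda_0=-\rho-2m$ with an integer $m\ge0$. For real $\lambda$ near $\lambda_0$ we have $Q(-\lambda)>0$, and $(U_{-1}(\lambda)\,\cdot,\cdot)$ is an invariant Hermitian form for $\pi_\lambda$. The $K$-types on which it vanishes at $\lambda_0$ to the highest order, which is one or two, span a submodule of $\pi_{\lambda_0}$. The leading Taylor coefficient is an invariant form on this submodule. It is definite, because the derivative of $(z)_p$ at a zero $z=-n$ has the sign $(-1)^n$, independently of $p$.

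For general $l$ take $\lambda\in\R\alpha_1$. By induction in stages, $\pi_\lambda$ is obtained by normalized induction from the spherical principal series of the Levi subgroup belonging to $\alpha_1$, with the split centre acting trivially. Normalized induction preserves submodules and unitarity.
\end{proof}

Let $X_1,X_2,\dots$ be a basis of $\g$ which is orthonormal for $-\langle\cdot,\theta\,\cdot\rangle$ and adapted to $\mathfrak k\oplus\mathfrak p$. Put $C_{\mathfrak k}=-\sum_{X_i\in\mathfrak k}X_i^2$, so that
\[
\Lambda:=-\sum_iX_i^2=2C_{\mathfrak k}-C_\g .
\]
The heat kernel $K_\tau$ of the strongly elliptic element $\Lambda$ is a probability density in $\Sch(G)$, see \cite{robinson}. For a $K$-type $\gamma$, let $c_\gamma\ge0$ be the eigenvalue of $C_{\mathfrak k}$, $\xi_\gamma$ the corresponding idempotent measure on $K$, and $E_\gamma$ the isotypic projection in $L^2(B)$. Then
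\begin{equation}\label{eq:heat}
\pi_\lambda(\xi_\gamma*K_\tau)=e^{\tau(\langle\lambda,\lambda\rangle-|\rho|^2-2c_\gamma)}E_\gamma .
\end{equation}

\begin{theorem}\label{thm:3}
There is an $f\in L^1(G)$ such that $\pi(f)\in\Lb$, but $\pi(f)\ne\pi(f')$ for all $f'\in\Sch(G)$.
\end{theorem}

\begin{proof}
For $i=1,2,\dots$ choose $\lambda_i$ as in Lemma \ref{lem:6} with $|\lambda_i|>i$, and a $K$-type $\gamma_i$ of the unitarizable submodule. In a unitary representation $C_\g-C_{\mathfrak k}\le0$, so that $c_{\gamma_i}\ge|\lambda_i|^2-|\rho|^2$. In particular, we can arrange that the $\gamma_i$ are distinct. A $K$-finite matrix coefficient is analytic, and therefore depends only on the $(\g,K)$-module. Hence there are $\psi_i,\psi_i'$ in the range of $E_{\gamma_i}$ such that
\[
|(\pi_{\lambda_i}(g)\psi_i,\psi_i')|\le(\psi_i,\psi_i')=1,\qquad g\in G.
\]

For $\tau_i\ge1$ put $F_i(\lambda)=e^{\tau_i\langle\lambda,\lambda\rangle}E_{\gamma_i}$, and
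\[
N_i=\inf\{\|h\|_{L^1}: h\in\Sch(G),\ \pi_\lambda(h)=F_i(\lambda)\text{ for all }\lambda\in\ak^*_\C\}.
\]
This number is finite by \eqref{eq:heat}. Integrating $h$ against the above matrix coefficient shows that $N_i\ge e^{\tau_i|\lambda_i|^2}$. On the other hand, $\|F_i\|_i\le C_ie^{\tau_ii^2}$ with $C_i$ independent of $\tau_i$. We choose $\tau_i$ so large that $\|F_i\|_i\le N_i$. Take $h_i$ as in the definition of $N_i$ with $\|h_i\|_{L^1}\le2N_i$, and put
\[
f=\sum_ii^{-2}N_i^{-1}h_i\in L^1(G).
\]
The series $\pi_\lambda(f)=\sum i^{-2}N_i^{-1}F_i(\lambda)$ converges in $\E$. By Theorem \ref{thm:1}, $\pi(f)\in\Lb$.

Suppose that $\pi(f)=\pi(f')$ with $f'\in\Sch(G)$. By \eqref{eq:int} and (F1), $\pi_\lambda(f')=\pi_\lambda(f)$ for imaginary $\lambda$. Hence $\pi_\lambda(\xi_{\gamma_i}*f')=i^{-2}N_i^{-1}F_i(\lambda)$ for all $\lambda$, and so $\|\xi_{\gamma_i}*f'\|_{L^1}\ge i^{-2}$. But $f'$ is a smooth vector in $L^1(G)$, whence $\|\xi_{\gamma_i}*f'\|_{L^1}=O(c_{\gamma_i}^{-2})=O(i^{-4})$. This is a contradiction.
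\end{proof}

The necessity of our condition also has a consequence for resolvents.

\begin{corollary}\label{cor:2}
Let $z>0$. The resolvent $\int_0^\infty e^{-z\tau}\pi(K_\tau)\,d\tau$ of $d\pi(\Lambda)$ is not a totally characteristic operator of any order on $\overline\X$.
\end{corollary}

\begin{proof}
Otherwise its product with $\pi(K_1)$ would lie in $\Lb$. This product is $\pi(f)$, where $f=\int_0^\infty e^{-z\tau}K_{1+\tau}\,d\tau\in L^1(G)$. By \eqref{eq:heat},
\[
\pi_\lambda(f)1=\frac{e^{\langle\lambda,\lambda\rangle-|\rho|^2}}{z+|\rho|^2-\langle\lambda,\lambda\rangle},\qquad\lambda\in i\ak^*.
\]
This function has no entire extension, contrary to Theorem \ref{thm:1}.
\end{proof}

\begin{remark}
Theorem 6 of the preprint \cite{PR1} places such resolvents in the classes ${\rm L}^{-Q}_b$. Corollary \ref{cor:2} shows that this cannot hold as stated. The main theorem of \cite{PR1} and its application to semigroups are not affected.
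\end{remark}

\begin{remark}
Like the main theorem of \cite{PR1}, Theorems \ref{thm:1} and \ref{thm:2} concern operators of order $-\infty$. We do not determine the indicial families of the operators of finite order that commute with $\Delta$.
\end{remark}

\end{document}
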